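\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Nonintegrability of the two-body problem in constant curvature spaces on every level of energy and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complexified reduced two-body problem on $\mathbf S^n$ and $\mathbf H^n$, $n\geqslant2$, with arbitrary positive masses and an arbitrary potential meromorphic in the distance. Outside an explicit list of integrable cases, we prove that no level of the energy and the momentum invariants carries a nonconstant meromorphic first integral. No growth condition is imposed on the integral or on the potential. In particular, the Newton and the oscillator potentials are nonintegrable on every level, in every dimension and for all masses.
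\end{abstract}

\section{Introduction}

A space of nonzero constant curvature has no Galilei group, so the two-body problem in it does not split into a motion of the center of mass and a relative motion. Reduction by isometries leaves two degrees of freedom, and the most general case occurs in dimension three \cite{Sh98}. Numerical experiments show chaotic behaviour \cite{BMK,BMB}, and Bolotin \cite{Bo} has constructed real chaotic trajectories on the sphere.

Meromorphic nonintegrability was first established for the restricted problem by Ziglin \cite{Zi} and by Maciejewski and Przybylska \cite{MP}. For two finite masses, Shchepetilov \cite{Sh06} proved it on $\mathbf S^2$ and $\mathbf H^2$ for the Newton and the oscillator potentials. He treated two further potentials in \cite{Sh06b}. In the opposite direction, Arathoon \cite{Ar} showed that equal masses with a potential proportional to the cosine of the distance give the reduced four-dimensional Lagrange top, which is integrable.

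The proofs in \cite{Sh06,Sh06b} apply the Morales--Ramis theory \cite{MR} to motions along a common geodesic. On $\mathbf H^2$ they cover only one sign of the Casimir function, and the Galois groups are studied only for part of the energy values. As noted in \cite{Sh06b}, the lack of other particular solutions obstructs the extension to $\mathbf S^3$ and $\mathbf H^3$. The method also requires variational equations with rational coefficients, and the question of integrability within a general class of potentials is posed in \cite{Sh06} as an open problem.

Here we answer this question for all meromorphic potentials, in all dimensions, and on each level of energy and momentum separately. The integrals may have arbitrary essential singularities at infinity and need not extend to neighbouring levels. Such an integral has no leading term at infinity. Instead we pass to the limit in the positive current defined by the integral, and show that the limit would have too many symmetries.

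Several ingredients have predecessors. Integrals of a perturbation over closed loops in complex time were used by Kozlov \cite{Ko} and Yagasaki \cite{Ya}. Vector fields in the closure of a pseudogroup come from the work of Nakai \cite{Na} and of Loray and Rebelo \cite{LR}. Our arithmetic condition on the masses is of the kind found by Kozlov and Treshchev \cite{KT} for exponential interactions. The integrals of the exceptional cases are verified to show that the theorem is sharp; no priority is claimed for them.

\section{Reduced two-body problems}

\subsection{Equations of motion}

Consider the complex sphere $\mathbf x\cdot\mathbf x=1$ in $\mathbb C^{n+1}$. Let $\mathbf x_1,\mathbf x_2$ be the positions of the bodies and $\mathbf p_1,\mathbf p_2$ their momenta, $\mathbf x_j\cdot\mathbf p_j=0$. Put
$$
w=\cos\theta=\mathbf x_1\cdot\mathbf x_2,\quad a=\mathbf p_1\cdot\mathbf x_2,\quad b=\mathbf x_1\cdot\mathbf p_2,\quad c=\mathbf p_1\cdot\mathbf p_2,\quad K_j=\mathbf p_j\cdot\mathbf p_j .
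$$
The Hamiltonian function is
$$
H=\tfrac12(\nu_1K_1+\nu_2K_2)+V(\theta),\qquad\nu_j=1/m_j>0,
$$
where $V$ is meromorphic on $\mathbb C$. We choose units with $\nu_1+\nu_2=1$. This system is the complexification of the problem on $\mathbf S^n$. It is also the complexification of the problem on $\mathbf H^n$ with a potential $V_h$: one puts $V(\theta)=-V_h(-i\theta)$ and changes the sign of $H$.

With $U=dV/dw=-V'(\theta)/\sin\theta$ one has $\dot{\mathbf x}_1=\nu_1\mathbf p_1$ and $\dot{\mathbf p}_1=-\nu_1K_1\mathbf x_1-U(\mathbf x_2-w\mathbf x_1)$, and similarly for the second body. Hence
\begin{equation}\label{sys}
\begin{aligned}
\dot w&=\nu_1a+\nu_2b,&\dot c&=-\nu_1K_1b-\nu_2K_2a+Uw(a+b),\\
\dot K_1&=-2Ua,&\dot a&=-\nu_1K_1w+\nu_2c-U(1-w^2),\\
\dot K_2&=-2Ub,&\dot b&=-\nu_2K_2w+\nu_1c-U(1-w^2).
\end{aligned}
\end{equation}
The phase space consists of all $(\theta,a,b,c,K_1,K_2)\in\mathbb C^6$ with $\sin\theta\ne0$ and $V(\theta)\neq\infty$. Neither $V$ nor the integrals are assumed to be even or periodic in $\theta$.

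The momentum $L=\mathbf x_1\wedge\mathbf p_1+\mathbf x_2\wedge\mathbf p_2$ has two invariants, which are Casimir functions. They are $C=K_1+K_2+2(wc-ab)$ and the Gram determinant $D$ of $\mathbf x_1,\mathbf p_1,\mathbf x_2,\mathbf p_2$. The dimension enters only through the condition $D=0$ for $n=2$. We denote by $M=M(E,C,D)$ the \emph{level} on which $H=E$ and both invariants have prescribed values. A \emph{meromorphic first integral on $M$} is a meromorphic function on the regular part of $M$ that is constant along solutions of (\ref{sys}).

\subsection{Canonical coordinates}

Choose orthonormal vectors $\mathbf e_1,\mathbf e_2$ with $\mathbf x_1=\mathbf e_1$ and $\mathbf x_2=\mathbf e_1\cos\theta+\mathbf e_2\sin\theta$. Write
$$
\mathbf p_1=p_1\mathbf e_2+\mathbf n_1,\qquad\mathbf p_2=p_2(\mathbf e_1\sin\theta-\mathbf e_2\cos\theta)+\mathbf n_2,\qquad\mathbf n_j\perp\mathbf e_1,\mathbf e_2,
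$$
and put $u=p_1-p_2$, $p=\nu_1p_1+\nu_2p_2$, $\sigma=i\theta$. Then $u$ is the $\mathbf e_1\wedge\mathbf e_2$-component of $L$. The vectors $\mathbf n_\pm=\mathbf n_1+e^{\pm\sigma}\mathbf n_2$ are the normal parts of the contractions of $L$ with $\mathbf e_1\pm i\mathbf e_2$. For $X=\mathbf n_+\cdot\mathbf n_+$ and $Y=\mathbf n_-\cdot\mathbf n_-$ one finds
\begin{equation}\label{XY}
\mathbf n_+\cdot\mathbf n_-=C-u^2,\qquad XY=(C-u^2)^2-4D .
\end{equation}
Thus $\theta,p,u,X,Y,C$ are global coordinates on the phase space. Where $uX\neq0$, define
$$
\alpha=e^{2s_1}=X/u^2,\qquad\beta=e^{2s_2},\qquad s_1+s_2=\sigma .
$$

The Hamiltonian flows of $\theta,p_1,p_2$ preserve $L$. The first fixes the positions. The flow of $p_j$ moves the $j$th body towards the other with unit speed. So the flow of $p_2$ fixes $\mathbf e_1,\mathbf e_2$, while that of $p_1$ multiplies $\mathbf e_1+i\mathbf e_2$ by $e^{-it}$. It follows that $\{s_j,p_j\}=-i$ and that the other brackets of $s_1,s_2,p_1,p_2$ vanish. For fixed $C,D$ these variables are therefore canonical, up to a constant factor that can be absorbed into time. Expressing $\mathbf n_j$ through $\mathbf n_\pm$ gives
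\begin{equation}\label{K}
K_1=p_1^2+u^2\,\frac{\alpha+2\rho_1\alpha\beta+\rho_2\alpha\beta^2}{(1-\alpha\beta)^2},\qquad
K_2=p_2^2+u^2\,\frac{\rho_2\beta+2\rho_1\alpha\beta+\alpha^2\beta}{(1-\alpha\beta)^2},
\end{equation}
where $\rho_1=1-C/u^2$ and $\rho_2=\rho_1^2-4D/u^4$. Note also that $\nu_1p_1^2+\nu_2p_2^2=p^2+\nu_1\nu_2u^2$.

\begin{Lem}\label{irr}
Every level $M$ is irreducible and three-dimensional.
\end{Lem}
\begin{proof}
Every component has dimension at least three. The energy equation has the form $p^2=\lambda_1(\theta)X+\lambda_2(\theta)Y+\lambda_3(\theta,u)$ with $\lambda_1\not\equiv0$. By (\ref{XY}), the part of $M$ where $X=0$ is two-dimensional. The remaining part is a branched double cover of the connected domain of the variables $\theta,u,X$. It is irreducible because, for generic $\theta,u$, the function $p$ changes sign along a large circle in the $X$-plane.
\end{proof}

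\subsection{The main result}

\begin{Thm}\label{main}
Let $m_1,m_2>0$, let $V$ be meromorphic on $\mathbb C$, and let $E,C,D\in\mathbb C$ be arbitrary. System (\ref{sys}) has a nonconstant meromorphic first integral on $M(E,C,D)$ if and only if, up to an additive constant in $V$, one of the following holds with some $A,B\in\mathbb C$:
\begin{enumerate}
\item $V=0$;
\item $m_1=m_2$ and $V=A\cos^2\theta+B\cos\theta$;
\item $m_1/m_2\in\{3,1/3\}$ and $V=B\cos\theta$.
\end{enumerate}
In each of these cases there is a polynomial in $w,a,b,c,K_1,K_2$ which is a first integral and is nonconstant on every level.
\end{Thm}

In particular, the Newton potentials $-\cot\theta$, $-\coth\theta$, the oscillator potentials $\tan^2\theta$, $\tanh^2\theta$, and their nonzero multiples admit no such integral on any level.

For $n=2$ the phase space of \cite{Sh06,Sh06b} has the coordinates $\theta,p_1,p_2,\mathbf n_1,\mathbf n_2$, up to a change of variables. It is a double cover of the hypersurface $D=0$. An integral on the cover of a level satisfies a quadratic equation whose coefficients are integrals on the level itself. Hence theorem \ref{main} contains the main theorems of both papers and removes their restrictions on the momentum.

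\section{A criterion of nonintegrability}

We say that a sequence of functions or maps is \emph{given on} an open set $W$ if every compact subset of $W$ lies in the domain of all but finitely many terms. Convergence is always uniform on compact sets.

Let $\Sigma\subset\mathbb C^2$ be a domain. Fix a sequence $F_j$ of meromorphic functions given on $\Sigma$, none of which is constant on an open set. No convergence of the $F_j$ is assumed.

\begin{Def}
Let $g_j$ be holomorphic maps given on $W\subset\Sigma$ such that $F_j\circ g_j=F_j$. If the $g_j$ converge to a locally biholomorphic map $g:W\to\Sigma$, we call $g$ a limit symmetry. If $(g_j-\id)/\varepsilon_j\to\xi$ for some positive $\varepsilon_j\to0$, we call the vector field $\xi$ admissible.
\end{Def}

Restrictions, compositions and local inverses of limit symmetries are limit symmetries.

\begin{Lem}\label{adm}
\begin{enumerate}
\item The flow of an admissible field in real time consists of limit symmetries.
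\item If limit symmetries $g^{(m)}$ given on $W$ satisfy $(g^{(m)}-\id)/\delta_m\to\xi$ for some positive $\delta_m\to0$, then $\xi$ is admissible.
\item The admissible fields on $W$ form a real Lie algebra.
\end{enumerate}
\end{Lem}
\begin{proof}
By convergence of Euler's method, the iterates $g_j^{[t/\varepsilon_j]}$ tend to $\exp(t\xi)$. This proves the first claim. For the second, let $g_j^{(m)}$ approximate $g^{(m)}$ and use $g_j^{(m(j))}$, where $m(j)\to\infty$ sufficiently slowly. The third follows by applying the second to flows, their products and their commutators.
\end{proof}

\begin{Thm}\label{crit}
Let $\varphi,I$ be coordinates near a point $(\varphi_0,I_0)\in\Sigma$ with $I_0\ne0$, and let $s=1$ or $s=-1$. Consider the holomorphic germs $\mu(\varphi)$ at $\varphi_0$ for which the Hamiltonian field of $I^s\mu(\varphi)$,
$$
\xi_\mu=sI^{s-1}\mu\,\partial_\varphi-I^s\mu'\,\partial_I,
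$$
is admissible near $(\varphi_0,I_0)$. These germs form a real vector space of dimension at most $10$.
\end{Thm}
\begin{proof}
Suppose that there is an $11$-dimensional space $\mathcal M$ of such germs. We work in a bidisc on which all the corresponding fields are admissible.

\emph{Step 1. For some $\varphi_1$, the real linear map $\mu\mapsto(\mu,\mu',\mu'')(\varphi_1)$ sends $\mathcal M$ onto $\mathbb C^3$.}
Assume the contrary, and take a point $\varphi_1$ of maximal rank. Near it there are real analytic functions $c_k(\varphi,\bar\varphi)$, not all zero at $\varphi_1$, such that $\re\sum_{k=0}^2c_k\mu^{(k)}=0$ for all $\mu\in\mathcal M$. Treat $\varphi$ and $\bar\varphi$ as independent variables and fix $\bar\varphi=\bar\varphi_1$. We find that the nonzero operator $\sum c_k(\varphi,\bar\varphi_1)\partial_\varphi^k$ maps $\mathcal M$ into the complex span of three fixed functions. Its kernel has complex dimension at most two. So $\mathcal M$ lies in a complex space of dimension at most five, a contradiction.

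\emph{Step 2. An invariant form.}
Put $z_1=(\varphi_1,I_0)$. Let $B'$ be a small closed ball centered at $z_1$, and let $B$ be the concentric closed ball of half the radius. We may assume that the surjectivity of Step 1 holds throughout $B'$ and that four of the fields $\xi_\mu$ form a real frame there. If $B'$ is small enough, compositions of their flows take any point of $B'$ to $z_1$.

Let $T_j$ be the pull-back of the Fubini--Study form by $F_j$ (see the appendix). It is a closed positive $(1,1)$-current with nonzero mass on $B$, and it is invariant under the maps preserving $F_j$. By compactness, $B'$ is covered by finitely many closed balls, each of which is mapped injectively into the interior of $B$ by a limit symmetry. Using the approximating maps we obtain
$$
\|T_j\|(B')\leqslant\const\cdot\|T_j\|(B)
$$
for all large $j$, with a constant independent of $j$. Hence a subsequence of $T_j/\|T_j\|(B)$ converges weakly in the interior of $B'$ to a closed positive current $T$. Its mass on the compact set $B$ is at least $1$.

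By lemma \ref{adm}, $T$ is invariant under the real flows of all $\xi_\mu$, $\mu\in\mathcal M$. The invariance equations for the four frame fields express every first derivative of the coefficients of $T$ as a linear combination of these coefficients, with smooth factors. Therefore $T$ is a smooth form, and it vanishes nowhere.

\emph{Step 3. The contradiction.}
At an interior point $(\varphi,I)$ of $B'$ choose $\mu$ with $(\mu,\mu',\mu'')=(0,0,1)$. The flow of $\xi_\mu$ fixes this point and sends the tangent vector $\partial_\varphi$ to $\partial_\varphi-tI^s\partial_I$. An invariant semipositive Hermitian form must then have $\partial_I$ in its kernel. Thus $T=i\rho\,d\varphi\wedge d\bar\varphi$, and $\rho$ depends only on $\varphi$ because $dT=0$.

Now choose $\mu$ with $\mu(\varphi_1)=0$ and $sI_0^{s-1}\mu'(\varphi_1)=1$. The Lie derivative of $T$ along the real flow of $\xi_\mu$ equals $2T\ne0$ at $z_1$. This contradicts invariance.
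\end{proof}

\section{Limit systems and their holonomy}

Throughout this section, $F$ is a nonconstant meromorphic first integral on one level $M$. Multiplication of all momenta by $\varepsilon$ rescales time and replaces
\begin{equation}\label{scale}
(V,E,C,D)\quad\text{by}\quad(\varepsilon^2V,\varepsilon^2E,\varepsilon^2C,\varepsilon^4D).
\end{equation}
We combine such scalings, for a sequence $\varepsilon\to0$, with shifts of coordinates chosen so that the systems converge.

In the limit level we take a transversal surface $\Sigma$. The implicit function theorem gives nearby transversals in the rescaled levels, with the same coordinates. Let $F_j$ be the restrictions of $F$ to them. Since $F$ is constant along trajectories, these restrictions are meromorphic. By lemma \ref{irr}, none of them is constant on an open set. They are preserved by the \emph{holonomy maps}, that is, by the return maps along paths in complex time.

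\subsection{Potentials that are not entire functions of $\cos\theta$}\label{sing}

Here we use (\ref{scale}) alone. The limit is the free motion on $M_0=M(0,0,0)$. Put $\omega=\sqrt{\nu_2/\nu_1}$ and $\kappa=(\omega^{-1}-\omega)/2$. The free motions
\begin{gather*}
\mathbf x_1=(\cos\tau,\sin\tau,0),\qquad\mathbf x_2=(\cosh y,\ \kappa\sinh y,\ i\sqrt{1+\kappa^2}\sinh y),\\
y=\omega\tau+\varphi,\qquad\dot\tau=I\ne0,
\end{gather*}
have $K_1=I^2/\nu_1^2$ and $K_2=-I^2/(\nu_1\nu_2)$, and they lie on $M_0$. Along them
\begin{equation}\label{f}
w=f(\tau,\varphi):=\cos\tau\cosh y+\kappa\sin\tau\sinh y .
\end{equation}
The Jacobian of $(K_1,a,b)$ with respect to $(I,\tau,y)$ is nonzero at $\tau=y=0$. So we can fix a base point $(\tau_0,\varphi_0,I_0)$, with $\varphi_0>0$ and a value $\theta_0$ of $\theta$, at which $puX\neq0$ and $\tau,\varphi,I$ are local coordinates on $M_0$.

Let $\Sigma$ be the transversal $\theta=\theta_0$, with coordinates $\varphi,I$. The flow of $\sqrt{K_1}$ shifts $\tau$ at fixed $y$. Hence $\{\varphi,I\}=-\omega\nu_1$ is constant.

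Let $\Gamma_\varphi$ be the Riemann surface of pairs $(\tau,\theta)$ with $\cos\theta=f(\tau,\varphi)$, $\sin\theta\ne0$ and $V(\theta)\ne\infty$. Each loop $\gamma\subset\Gamma_{\varphi_0}$ defines a germ at $\varphi_0$, the \emph{period}
$$
\mu_\gamma(\varphi)=\oint_\gamma V(\theta)\,d\tau .
$$

We shall need the branches of the inverse of $f$ for large $\re\tau$. Put $Z=e^{-\varphi}$ and $\lambda=e^{-2\pi\omega}$. Then
\begin{gather*}
f=Z^{-1}f_+(\tau)+Zf_-(\tau),\qquad f_\pm=\tfrac12e^{\pm\omega\tau}(\cos\tau\pm\kappa\sin\tau),\\
f(\tau+2\pi n,\varphi)=f(\tau,\varphi+2\pi n\omega).
\end{gather*}
Near a real zero $\tau_*$ of $f_+$, the equation $f=w$ has a solution $\tau=\Psi(Zw,Z^2)$. Here $\Psi$ is holomorphic at the origin and $\Psi(\cdot,0)$ is the local inverse of $f_+$. For large $n$ the formula
\begin{equation}\label{branch}
\tau=2\pi n+\Psi(\lambda^nZw,\lambda^{2n}Z^2)
\end{equation}
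therefore inverts $f$ on any prescribed disc $|w|<R$. For $R>1$ the set $|\cos\theta|<R$ is connected, so all sheets of $\Gamma_\varphi$ are joined over such a branch. Thus $\Gamma_\varphi$ is connected.

\begin{Lem}\label{per}
For $s=-1$, the field $\xi_{\mu_\gamma}$ is admissible for every loop $\gamma$.
\end{Lem}
\begin{proof}
By connectedness we may assume that $\gamma$ starts at the base point. It defines a closed loop in complex time. For free motion the functions $w,a,b,c,K_j$ are entire in time, and $\theta$ returns to its initial value along $\gamma$. So the free flow along this loop is the identity on a full neighbourhood of the base point in the phase space.

By variation of constants, the flow for the potential $\varepsilon^2V$ along the same loop is $\id+\varepsilon^2\xi+O(\varepsilon^4)$, where $\xi$ is the Hamiltonian field of $\oint V\,dt$. This function is an integral of the free motion and equals $I^{-1}\mu_\gamma(\varphi)$ on $M_0$. Projecting along trajectories to the transversal, we get the holonomy map $\id-\varepsilon^2\omega\nu_1\xi_{\mu_\gamma}+o(\varepsilon^2)$.
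\end{proof}

\begin{Lem}\label{inf}
If $V$ is not an entire function of $\cos\theta$, the periods span a space of infinite dimension.
\end{Lem}
\begin{proof}
If $V$ is even about both $0$ and $\pi$, it is a meromorphic function of $w$. Replacing the second body by its antipode shifts $\theta$ by $\pi$ and preserves $C,D$. So it suffices to consider the following two cases.

\emph{Case 1. Near some $\theta_*$, the potential is a meromorphic function of $w$ with a pole at $w_*=\cos\theta_*$.} This includes every pole outside $\pi\mathbb Z$.

Let $\sum_{j=j_0}^{j_1}v_j(w-w_*)^{-j}$ be the principal part, with $j_0\geqslant1$ and $v_{j_0}\ne0$. A small loop around $\theta_*$ on the branch (\ref{branch}) has period $2\pi i\,r(\lambda^nZ)$ or $4\pi i\,r(\lambda^nZ)$, where
$$
r(Z)=\sum_j\frac{v_j}{(j-1)!}\,\partial_w^j\Psi(Zw,Z^2)\Big|_{w=w_*}
=v_{j_0}Z^{j_0}\Res_{\tau_*}f_+^{-j_0}+O(Z^{j_0+1}).
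$$
We have $f_+=\const\cdot e^{\omega x}\sin x$ with $x=\tau-\tau_*$. Taking $e^{2ix}$ as a new variable gives
$$
\Res_{x=0}\,(e^{\omega x}\sin x)^{-j}=(2i)^{j-1}\binom{j(1+i\omega)/2-1}{j-1}\ne0 .
$$
Hence $r$ is nonconstant.

Suppose that there is a nontrivial finite relation $\sum c_nr(\lambda^nZ)=0$. Whenever $Z^k$ occurs in $r$, it gives $\sum c_n\lambda^{nk}=0$. This is possible for finitely many $k$ only, so $r$ is a polynomial.

Assume first that $\tau=\Psi(Zw_*,Z^2)$ is nonconstant, and regard $Z$ and $y$ locally as functions of $\tau$. The equation $f=w_*$ makes $e^y$ algebraic over $\mathbb C(e^{i\tau})$. The derivatives of the inverse of $f$ are rational in the derivatives of $f$, so $r\in\mathbb C(e^{i\tau},e^y)$. Since $r$ is a nonconstant polynomial in $Z$, the function $e^{\omega\tau}=Ze^y$ is algebraic over $\mathbb C(e^{i\tau})$. This is impossible for real $\omega\ne0$.

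If $\Psi(Zw_*,Z^2)$ is constant, then $w_*=f_-(\tau_*)=0$. Hence $\kappa=0$ and $f=\cos\tau\cosh y$. In this case $r=\Res_{\tau_*}\sum v_jf^{-j}$ for all real $\varphi$. This tends to zero as $\varphi\to-\infty$, which is again impossible for a nonconstant polynomial in $Z$. Thus the periods considered are linearly independent.

\emph{Case 2. All poles of $V$ lie in $\pi\mathbb Z$, and $W(\theta):=V(\theta)-V(-\theta)\not\equiv0$.}

Let $d$ be the order of $W$ at $0$. It is an odd integer, possibly negative. Define
$$
\chi_1(y)=2\arctan\big(\omega^{-1}\tanh\tfrac y2\big),\qquad\chi_2(y)=2\arctan\big(\omega\tanh\tfrac y2\big).
$$
The half-angle formulas turn (\ref{f}) into
\begin{equation}\label{fact}
1-f=P\sin\frac{\tau-\chi_1}2\sin\frac{\tau+\chi_2}2,\qquad
1+f=P\cos\frac{\tau-\chi_1}2\cos\frac{\tau+\chi_2}2,
\end{equation}
where $P=2\cosh^2(y/2)/(\cos(\chi_1/2)\cos(\chi_2/2))$. For $y>0$, both $\tau-\chi_1$ and $\tau+\chi_2$ have positive $\tau$-derivative at fixed $\varphi$, and $\chi_1+\chi_2<\pi$. Consequently, for $\varphi>0$ the function $f^2-1$ has exactly four zeros $\tau_1<\tau_2<\tau_3<\tau_4$ on $[0,2\pi]$. They solve, respectively,
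$$
\tau=\chi_1,\qquad\tau=\pi-\chi_2,\qquad\tau=\pi+\chi_1,\qquad\tau=2\pi-\chi_2 .
$$
They are simple, and $f$ takes the values $1,-1,-1,1$ at them. The last three remain simple at $\varphi=0$.

Go from $\tau_1$ to $\tau_4$ along the real axis, starting with $\theta=0$. Bypass $\tau_2$ on either side, and bypass $\tau_3$ on the side for which $\theta$ arrives at $0$ rather than at $\pm2\pi$. Turn once around $\tau_4$, return along the same path, and turn once around $\tau_1$. This is a loop $\gamma$ in $\Gamma_\varphi$. The function $\mu(\varphi)=\oint_\gamma W\,d\tau$ is the difference of the periods of $\gamma$ and of its image under $\theta\mapsto-\theta$. It is analytic for $\varphi>0$. We claim that it is singular at $0$.

Up to a function analytic at $0$, $\mu$ is the integral over a contour which starts at a small fixed positive point, surrounds $\tau_1$ and returns. Near $\tau=\varphi=0$, formula (\ref{fact}) gives $W=A_0(A_1A_2)^{d/2}$, where the $A_j$ are holomorphic, $A_0(0,0)\ne0$, and
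$$
A_1=\tau+O(|\varphi|+|\tau|^2),\qquad A_2=\tau^3-c_0\varphi+O(|\tau|^4+|\tau\varphi|+|\varphi|^2),
$$
with $c_0=12/(\omega+\omega^3)$. Put $c_0\varphi=\epsilon^3$ and $\tau=\epsilon x$. Let $\Lambda$ run from $+\infty$ to $3/2$, around the circle $|x-1|=1/2$, and back. Our contour can be taken to be a truncation of $\epsilon\Lambda$.

On this contour $|A_1|\asymp|\tau|$ and $|A_2|\asymp|\tau|^3$, so $\partial_\varphi^NW=O(|\tau|^{2d-3N})$. Moreover, $\epsilon^{3N-2d}\partial_\varphi^NW$ tends to a multiple of $x^{d/2}(x^3-1)^{d/2-N}$ as $\epsilon\to0$. The multiple is nonzero because $d$ is odd. For $3N>2d+1$, dominated convergence shows that $\epsilon^{3N-2d-1}\mu^{(N)}(\varphi)$ tends to a nonzero multiple of the beta integral
$$
\int_\Lambda x^{d/2}(x^3-1)^{d/2-N}dx=\pm\frac23\,
\frac{\Gamma(1+\frac d2-N)\,\Gamma(N-\frac{2d+1}3)}{\Gamma(\frac{4-d}6)}\ne0 .
$$
Thus $\mu^{(N)}$ is unbounded as $\varphi\to+0$, which proves the claim.

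Translating the loops by $2\pi n$, $n\geqslant0$, gives the functions $\mu(\varphi+2\pi n\omega)$. Each is analytic for $\varphi>-2\pi n\omega$ and singular at the end of this ray. Hence their germs at $\varphi_0$ are linearly independent.
\end{proof}

\subsection{Polynomials in $\cos\theta$}\label{poly}

Let $V$ be a polynomial of degree $k\geqslant1$ in $w=\cosh\sigma$. Then $V\sim ve^{-k\sigma}$ as $\re\sigma\to-\infty$, with $v\ne0$. Combine (\ref{scale}) with the substitution $s_2\mapsto s_2+(2/k)\log\varepsilon$. Then $\beta\to0$, and by (\ref{K}) the limit level is
\begin{equation}\label{toda}
\tfrac12(G+\nu_1u^2\alpha)+ve^{-k\sigma}=0,\qquad G=\nu_1p_1^2+\nu_2p_2^2 .
\end{equation}
The left side is the limit Hamiltonian function. Introduce
\begin{gather*}
\ell=1-\frac{2p_2}{ku},\qquad z=-\frac{\nu_1u^2\alpha}G,\qquad S=2+\frac{4\nu_1}k,\qquad\Pi=S-1+\frac{4\nu_1}{k^2},\\
q(\ell)=\ell^2-S\ell+\Pi=(\ell-\ell_+)(\ell-\ell_-),\qquad\ell_\pm=\frac S2\pm i\delta,\qquad\delta=\frac{2\sqrt{\nu_1\nu_2}}k .
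\end{gather*}
Then $G=k^2u^2q/4$ and $2ve^{-k\sigma}=-G(1-z)$. Hamilton's equations give
$$
\dot u=Gz,\qquad\dot\ell=\frac Gu(1-\ell z),\qquad\frac{\dot\alpha}\alpha=2\nu_1p_1-\frac{2Gz}u=\frac Gu\Big(\frac{q'+2\Pi-S\ell}q-2z\Big).
$$
Let $\Phi=\const\cdot(\ell-\ell_+)^{-\ell_+}(\ell-\ell_-)^{-\ell_-}$, so that $\Phi'/\Phi=(2\Pi-S\ell)/q$. Since $2q-\ell q'=2\Pi-S\ell$, we obtain
\begin{equation}\label{abel}
\frac{dz}{d\ell}=\frac{z(1-z)}{1-\ell z}\,\frac{\Phi'}\Phi,\qquad\frac{du}{d\ell}=\frac{uz}{1-\ell z}.
\end{equation}

Take the transversal $\ell=1$, with small $z\ne0$, with $u$ near $1$, and with a fixed branch of $\sigma$. The symplectic form on it is $du\wedge dz/(2z)$.

Consider loops in $\mathbb C\setminus\{\ell_+,\ell_-\}$, based at $1$, along which $q$ has winding number zero. For small $z$ the corresponding trajectories return to the same branch of $\sigma$. Their holonomy maps are therefore limit symmetries. By (\ref{abel}), each of them is linear in $u$ and covers a germ $z\mapsto g(z)$ holomorphic at $0$. Being symplectic, it is the cotangent lift of $g$, that is, it preserves $u\,dz/z$. Let $\mathcal G$ be the group of these germs. We say that $z+c_nz^{n+1}+\dots$, with $n\geqslant1$ and $c_n\ne0$, has \emph{tangency} $n$.

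\begin{Lem}\label{tang}
If $S\notin\mathbb Z$, then infinitely many tangencies occur in $\mathcal G$.
\end{Lem}
\begin{proof}
Put $\zeta=z(1-z)^{\ell-1}=\Phi\eta$. Equation (\ref{abel}) becomes $\eta'=\eta\log(1-z)$. By Lagrange inversion,
\begin{equation}\label{eta}
\eta'=-\Phi\eta^2-Q_2\Phi^2\eta^3-Q_3\Phi^3\eta^4+O(\eta^5),
\end{equation}
where $Q_2=\ell-\frac12$ and $Q_3=\frac32(\ell^2-\ell)+\frac13$.

On the real line put $\ell=S/2+\delta\tan\vartheta$, $|\vartheta|<\pi/2$. We can normalize $\Phi=e^{2\delta\vartheta}\cos^S\vartheta>0$ there. For a polynomial $Q$ of degree less than $nS-1$, define
$$
\langle Q\rangle_n=\int_{\mathbb R}Q\Phi^n\,d\ell\Big/\int_{\mathbb R}\Phi^n\,d\ell .
$$
Let $\mathcal P$ be the Pochhammer loop around $\ell_\pm$. The identities $(\ell^jq\Phi^n)'=\big((j+2-nS)\ell^{j+1}+\dots\big)\Phi^n$ reduce $Q$ to a constant, with no boundary terms on $\mathbb R$ or on $\mathcal P$. Hence
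\begin{equation}\label{mean}
\oint_{\mathcal P}Q\Phi^n\,d\ell=\langle Q\rangle_n\oint_{\mathcal P}\Phi^n\,d\ell,\qquad\langle\ell\rangle_n=\frac{2n\Pi-S}{nS-2}.
\end{equation}
By (\ref{poch}), $\oint_{\mathcal P}\Phi^n\,d\ell\ne0$ whenever $nS\notin\mathbb Z$. In particular, the germ $g\in\mathcal G$ corresponding to $\mathcal P$ has tangency $1$. A suitably oriented figure eight around $\ell_\pm$ gives a germ $h\in\mathcal G$ with multiplier $\lambda=e^{-4\pi\delta}$. Choose a coordinate $Z$ in which $h(Z)=\lambda Z$.

Suppose that only finitely many tangencies occur. The commutator of germs with distinct tangencies $n,n'$ has tangency $n+n'$, so only $1$ occurs. Then $g$ commutes with $h^{-1}gh$, since their commutator has no quadratic term. Write $g=\exp\xi$, where $\xi=(c_1Z^2+c_nZ^{n+1}+\dots)\partial_Z$ is a formal field and $c_n$ is the next nonzero coefficient, if there is one. The bracket $[\xi,h^*\xi]$ must vanish, but its leading coefficient would be $c_1c_n(n-1)(\lambda^n-\lambda)\neq0$. Thus $\xi=c_1Z^2\partial_Z$, and both $g$ and $h$ are M\"obius transformations of $Z$. We shall contradict lemma \ref{schw}.

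If $2S\notin\mathbb Z$, note that $\langle Q_2\rangle_2=2q(1/2)/(S-1)>0$. By (\ref{eta}), (\ref{mean}) and (\ref{dS}), the Schwarzian derivative $\{g,\zeta\}$ is nonzero at $0$. This is a contradiction.

It remains to consider odd $2S$. The function
$$
J(\vartheta)=\delta\int_{-\infty}^\vartheta e^{4\delta x}\cos^{2S-2}x\,dx
$$
satisfies $dJ/d\ell=\Phi^2$. The product $e^{-4\delta\vartheta}J$ is a trigonometric polynomial with odd frequencies not exceeding $2S-2$. Hence
$$
R=-\frac q{2S-2}+\langle Q_2\rangle_2\,\frac J{\Phi^2}
$$
is a polynomial in $\ell$ of degree at most $2S<3S-1$, and $(R\Phi^2)'=Q_2\Phi^2$. Make the single-valued substitution $\zeta=\tilde\zeta-R\tilde\zeta^3$ and put $\tilde\zeta=\Phi\tilde\eta$. Then (\ref{eta}) becomes
$$
\tilde\eta'=-\Phi\tilde\eta^2-(Q_3+R)\Phi^3\tilde\eta^4+O(\tilde\eta^5).
$$
By (\ref{dS}), $\{h,\tilde\zeta\}$ vanishes at $0$. Since $3S\notin\mathbb Z$, the derivative of $\{g,\tilde\zeta\}$ at $0$ is a nonzero multiple of $\langle Q_3+R\rangle_3$. To contradict lemma \ref{schw}, it suffices to show that this mean is positive.

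First, $\Pi>S-1$ and $S>2$ give
$$
\langle\ell^2-\ell-q\rangle_3=\frac{\Pi(3S-4)-S(S-1)}{3S-2}>0 .
$$
As $q>0$ on $\mathbb R$, it follows that $\langle Q_3-q/(2S-2)\rangle_3>0$.

Second, $J(0)>0$, because $\cos^{2S-2}x$ is a positive combination of functions $\cos jx$ and $\int_{-\infty}^0e^{4\delta x}\cos jx\,dx>0$. For $0<\vartheta<\pi/2$, both $J(\vartheta)$ and $J(\vartheta)+J(-\vartheta)$ are increasing, hence positive. Also $\Phi(\vartheta)>\Phi(-\vartheta)$. Pairing $\vartheta$ with $-\vartheta$, we get $\int_{\mathbb R}J\Phi\,d\ell>0$, that is, $\langle J/\Phi^2\rangle_3>0$. Together the two inequalities give $\langle Q_3+R\rangle_3>0$.
\end{proof}

\subsection{Transcendental entire functions of $\cos\theta$}

Let $V$ be a transcendental entire function of $w=\cosh\sigma$, regarded here as a function of $\sigma$. Take $w_j,N_j$ from lemma \ref{WV}, and choose $\sigma_j$ with $\cosh\sigma_j=w_j$ and $\re\sigma_j\to-\infty$. Since $\tanh\sigma_j\to-1$, we have
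$$
v_j(\tau):=V(\sigma_j-\tau/N_j)/V(\sigma_j)\to e^\tau .
$$
Put $x=\sigma-\sigma_j$ and $\psi=s_1-\nu_1x$. The pairs $(x,p)$ and $(\psi,u)$ are canonical. Divide the momenta by $\sqrt{2V(\sigma_j)}$ and put $x=-\tau/N_j$. By (\ref{K}), the energy equation becomes
$$
p^2=\mathcal E_j(x,\psi,u)-v_j(\tau),\qquad\mathcal E_j\to\mathcal E=-\nu_1u^2\big(\nu_2+e^{2\psi+2\nu_1x}\big).
$$
With $\tau$ as time, $(\psi,u)$ obeys Hamilton's equations with the Hamiltonian function $p/N_j$.

Fix $(\psi_0,u_0)$ with $\mathcal E_*:=\mathcal E(0,\psi_0,u_0)\ne0$. Fix also a base point on the curve $p^2=\mathcal E_*-e^\tau$, $p\ne0$. Let $\Sigma$ be the corresponding transversal $\tau=\const$, with coordinates $(\psi,u)$ near $(\psi_0,u_0)$.

\begin{Lem}\label{ent}
Put $y(\psi)=\sqrt{\nu_2+e^{2\psi}}$. The Hamiltonian fields of $uy$ and $u(1-\nu_2y^{-2})$, each multiplied by a suitable nonzero complex constant, are admissible.
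\end{Lem}
\begin{proof}
Let $\gamma_0$ be a loop on the above curve around the segment joining the branch points $\log\mathcal E_*$ and $\log\mathcal E_*+2\pi i$. Let $\gamma_1$ be its translate by $2\pi i$. Join both loops to the base point.

Introduce independent small parameters $\epsilon,\epsilon'$ and consider the Hamiltonian function $\epsilon\sqrt{\mathcal E_j(\epsilon'\tau,\psi,u)-v_j(\tau)}$. Our system corresponds to $\epsilon=-\epsilon'=1/N_j$. The holonomy maps $g_0,g_1$ along $\gamma_0,\gamma_1$ are holomorphic in $(\epsilon,\epsilon',\psi,u)$ on a fixed polydisc and converge there as $j\to\infty$. They have the form $g_k=\id+\epsilon\xi_k+O(\epsilon^2)$, where $\xi_k$ is the Hamiltonian field of
$$
\mathcal A_k=\oint_{\gamma_k}\sqrt{\mathcal E_j(\epsilon'\tau,\psi,u)-v_j(\tau)}\,d\tau .
$$
For $\epsilon'=0$ both maps are flows of functions of $\mathcal E_j(0,\psi,u)$, so they commute. Therefore $g_0g_1g_0^{-1}g_1^{-1}-\id$ is divisible by $\epsilon^2\epsilon'$. The quotient converges as $j\to\infty$. Its value at $\epsilon=\epsilon'=0$ is, up to sign, the Hamiltonian field of $\partial_{\epsilon'}\{\mathcal A_0,\mathcal A_1\}$.

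In the limit $j\to\infty$, put
$$
\mathcal A(x,\psi,u)=\oint_{\gamma_0}\sqrt{\mathcal E-e^\tau}\,d\tau=\pm2i\sqrt{\mathcal E}\int_0^{2\pi}\sqrt{1-e^{i\vartheta}}\,d\vartheta=\pm4\pi i\sqrt{\mathcal E}.
$$
Then $\mathcal A_0=\mathcal A+O(\epsilon')$ and $\mathcal A_1-\mathcal A_0=2\pi i\epsilon'\partial_x\mathcal A+O(\epsilon'^2)$, where $\mathcal A$ and $\partial_x\mathcal A$ are taken at $x=0$. Substituting $\epsilon=-\epsilon'=1/N_j$, we see that the fields of $\mathcal A$ and $2\pi i\{\mathcal A,\partial_x\mathcal A\}$ are admissible.

Finally, $\mathcal A$ and $\partial_x\mathcal A$ are nonzero multiples of $uy$ and $uy'$. Since $y'=y-\nu_2/y$, their bracket is a nonzero multiple of $u(yy''-y'^2)=2\nu_2u(1-\nu_2y^{-2})$.
\end{proof}

\section{Proof of nonintegrability}

\begin{Lem}\label{L1}
If some level carries a nonconstant meromorphic first integral, then $V$ is a polynomial in $\cos\theta$.
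\end{Lem}
\begin{proof}
Lemmas \ref{per} and \ref{inf}, together with theorem \ref{crit} for $s=-1$, show that $V$ is an entire function of $\cos\theta$. Suppose that it is transcendental, and apply lemma \ref{ent}.

For a rational function $\mu(y)$, the Poisson bracket of $uy$ and $u\mu$ equals
$$
\pm u\Big(y-\frac{\nu_2}y\Big)\Big(y\frac{d\mu}{dy}-\mu\Big).
$$
This operation raises the order of a pole at $y=0$ by one. Starting from $\mu=1-\nu_2y^{-2}$, it produces infinitely many linearly independent functions. By lemma \ref{adm}, nonzero multiples of the corresponding fields are admissible. This contradicts theorem \ref{crit} for $s=1$ and $(\varphi,I)=(\psi,u)$.
\end{proof}

\begin{Lem}\label{L2}
Let $V$ be a polynomial of degree $k\geqslant1$ in $\cos\theta$. If some level carries a nonconstant meromorphic first integral, then $4\nu_1/k$ and $4\nu_2/k$ are integers.
\end{Lem}
\begin{proof}
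By symmetry it is enough to treat $\nu_1$. Suppose that $S=2+4\nu_1/k\notin\mathbb Z$, and let $h,Z,\lambda$ be as in the proof of lemma \ref{tang}. Define $I$ by $I\,dZ/Z=u\,dz/z$. Take for $\Sigma$ the product of a small punctured disc in $Z$ and a small disc about $I=1$. The lift of $h$ is $(Z,I)\mapsto(\lambda Z,I)$, with $0<\lambda<1$.

If $\tilde g=Z+c_nZ^{n+1}+\dots$ belongs to $\mathcal G$, then on a fixed disc
$$
h^{-m}\tilde gh^m=Z+\lambda^{mn}\big(c_nZ^{n+1}+o(1)\big),\qquad m\to\infty .
$$
The cotangent lifts of these maps are limit symmetries. By lemma \ref{adm}, the Hamiltonian field of $c_nIe^{n\varphi}$ is admissible, where $\varphi$ is a local branch of $\log Z$. Lemma \ref{tang} supplies infinitely many $n$. This contradicts theorem \ref{crit} for $s=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that an integral exists and that $V$ is nonconstant. By lemmas \ref{L1} and \ref{L2}, $V$ is a polynomial of degree $k$ in $\cos\theta$, and $4\nu_1/k$, $4\nu_2/k$ are positive integers with sum $4/k$. So either $k=2$ and $\nu_1=\nu_2$, or $k=1$ and $\nu_1/\nu_2\in\{1/3,1,3\}$. This proves necessity.

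For the converse, put $\Delta=K_1-K_2$ and $d=a-b$. In case 1 the function $K_1$ is an integral. In the other cases, number the bodies so that $m_1\geqslant m_2$, and multiply $H$ by a constant so that $\nu_1=1$.

In case 2 we have $\nu_2=1$ and $U=2Aw+B$. Put $Q=2c+(K_1+K_2)w$. System (\ref{sys}) gives $\dot\Delta=-2Ud$, $\dot d=-\Delta w$ and $\dot Q=\Delta d$. Hence
$$
F=\Delta^2-4Ad^2+4BQ
$$
is an integral.

In case 3 we have $\nu_2=3$ and $U=B$. Put $Q=K_2w+c$. Now
$$
\dot K_2=-2Bb,\quad\dot\Delta=-2Bd,\quad\dot d=2Q-\Delta w,\quad\dot Q=(Bw-2K_2)d-\Delta b .
$$
Hence
$$
F=K_2\Delta^2-2B\Delta Q-B^2d^2
$$
is an integral.

It remains to check that these integrals are nonconstant on every level $M$. For small $\varepsilon$ the rescaled level passes close to the base point of section \ref{sing}. Undoing the scaling gives points of $M$ at which $K_1,K_2,\Delta$ have exact order $\varepsilon^{-2}$, while $w=O(1)$, $d=O(\varepsilon^{-1})$ and $c=O(\varepsilon^{-2})$. The first term of each integral dominates at these points, so the integral is unbounded on $M$.
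\end{proof}

\section{Conclusion}

For meromorphic potentials, a meromorphic integral on one complex level forces a polynomial integral on the whole reduced phase space. There are no exceptional values of the energy or of the momentum invariants, and the answer does not depend on the dimension or on the sign of the curvature. This settles the question of \cite{Sh06} in the class of meromorphic potentials, and extends the theorems of \cite{Sh06,Sh06b} to $\mathbf S^3$ and $\mathbf H^3$.

As in those papers, the result concerns the complexified system. It makes no assertion about integrals defined only near the real phase space. Nor does it concern proper invariant subvarieties of a level, such as the one formed by motions with $L=0$. Potentials that are multivalued in $\theta$, for example $\log\tan(\theta/2)$, are not covered.

\appendix
\section{Appendix}

We collect the standard facts used above.

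\emph{Currents} \cite[Chapter III]{De}. If locally $F=F_1/F_2$ with coprime holomorphic $F_1,F_2$, the pull-back of the Fubini--Study form is $i\partial\bar\partial\log(|F_1|^2+|F_2|^2)$. It is a closed positive $(1,1)$-current of locally finite mass. It vanishes on a domain only if $F$ is constant there. A sequence of closed positive currents with locally bounded masses has a subsequence converging weakly to a closed positive current.

\emph{The Pochhammer integral} \cite[\S12.43]{WW}. Let $\mathcal P$ be the commutator of simple loops around two distinct points $\ell_\pm$. Then
\begin{equation}\label{poch}
\oint_{\mathcal P}(\ell-\ell_+)^{-a}(\ell-\ell_-)^{-b}\,d\ell=\frac{\const}{\Gamma(a)\Gamma(b)\Gamma(2-a-b)},
\end{equation}
where the constant depends on $a,b,\ell_\pm$ and is nonzero.

\emph{Germs.} A holomorphic germ at $0$ with multiplier $0<|\lambda|<1$ is linearizable (Koenigs' theorem). A germ tangent to the identity is the time-one map of a unique formal field vanishing to at least second order. Two such germs commute if and only if their fields commute.

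Let $\{g,\zeta\}=g'''/g'-\frac32(g''/g')^2$ be the Schwarzian derivative. For an equation $\eta'=v(\ell,\eta)$ with initial value $\eta_0$, the chain rule gives
\begin{equation}\label{dS}
\frac d{d\ell}\{\eta,\eta_0\}=\frac{\partial^3v}{\partial\eta^3}\Big(\frac{\partial\eta}{\partial\eta_0}\Big)^2 .
\end{equation}

\begin{Lem}\label{schw}
Let $g,h$ be germs fixing $0$, with $g'(0)=1$ and $h'(0)^2\ne1$. Suppose that both are M\"obius transformations in some coordinate $Z$. Then in every coordinate $\zeta$ centered at $0$ one has $\{g,\zeta\}(0)=0$. If also $\{h,\zeta\}(0)=0$, then $\{g,\zeta\}=O(\zeta^2)$.
\end{Lem}
\begin{proof}
Put $r=\{Z,\zeta\}$. The chain rule gives $\{g,\zeta\}=r-(r\circ g)g'^2$, and likewise for $h$. The first claim follows. If $\{h,\zeta\}(0)=0$, then $r(0)=0$, which gives the second.
\end{proof}

The last fact is a consequence of the main theorem of Wiman--Valiron theory.

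\begin{Lem}[see \cite{Ha}]\label{WV}
For every transcendental entire function $f$ there are points $w_j\to\infty$ and positive integers $N_j\to\infty$ such that $f(w_j)\to\infty$ and $f(w_je^{\tau/N_j})/f(w_j)\to e^\tau$ uniformly on compact subsets of $\mathbb C$.
\end{Lem}

\end{document}
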